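# Entropy noise sensitivity and the Liouville property for random walks on groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Cayley graph on which simple random walk is Liouville but not entropy noise sensitive. For infinitely many $n$, a positive proportion of the entropy of the $n$th position survives when a fixed fraction of the steps is resampled. This disproves a conjecture of Benjamini and Brieussel.

We also show that the conjecture is true for every aperiodic, finitely supported walk on a group with no homomorphism onto $\mathbb Z$. Finally, we determine exactly which finitely supported walks make every event about their endpoint noise sensitive.

## 1 Introduction and results

Multiply $n$ independent random elements of a group, resample a few of the factors, and multiply again. How much do the two products have in common?

Prigent and Roberts [12] compared two examples. Their compass walk is a product of the maps $x\mapsto x\pm1$ applied to $0$, and its sign is noise stable. Their switch walk can be written in the same way using the maps $x\mapsto\pm(x+1)$, and they proved that its sign is noise sensitive. The paths have the same law, but the maps generate $\mathbb Z$ in the first case and the infinite dihedral group in the second. We study this phenomenon on arbitrary groups.

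Let $\mu$ be a probability measure on a group $G$ whose support $S$ is finite and generates $G$ as a semigroup. Let $\xi_1(t),\xi_2(t),\ldots$ be independent with law $\mu$, each resampled at rate $1$ in $t$. Put
$$X_n(t)=\xi_1(t)\cdots\xi_n(t),\qquad H_n=H(X_n(0)),\qquad I_n(t)=I(X_n(0);X_n(t)),$$
where $H$ is Shannon entropy and $I$ is mutual information. We omit $t$ when it is $0$.

The walk is *entropy noise sensitive* if $I_n(t)=o(H_n)$ for every $t>0$. It is *Liouville* if all bounded harmonic functions are constant, which is equivalent to $H_n=o(n)$ [7, 9].

Benjamini and Brieussel [2] showed that entropy noise sensitive walks are Liouville, and conjectured that the two properties are equivalent [2, Conjecture 1.7]. Our main theorem shows that they are not.

**Theorem 1.** *There is a group with a finite symmetric generating set whose simple random walk is Liouville and satisfies*
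$$\limsup_{n\to\infty}\ \inf_{t\in(0,1]}\frac{I_n(t)}{H_n}>0.$$

Homomorphisms onto $\mathbb Z$ were not expected to matter here, since abelian groups are entropy noise sensitive [2]. It turns out that no counterexample can avoid them. Let $\ell$ be the period of the walk, and let $G_0$ be the subgroup consisting of the products of words over $S$ whose length is divisible by $\ell$. For an aperiodic walk $G_0=G$.

**Theorem 2.** *Suppose that $G_0$ has no homomorphism onto $\mathbb Z$. Then there is a constant $C=C(G,\mu)$ such that*
$$I_n(t)\le \frac{CH_n^2}{tn}\qquad\text{for all } n\ge1,\ t\in(0,1].$$
*In particular, such a walk is entropy noise sensitive if and only if it is Liouville.*

For the switch walk, $G_0$ is generated by two reflections and $H_n\le\log(4n+2)$. Hence $X_n(0)$ and $X_n(t_n)$ are asymptotically independent in total variation whenever $t_n\le1$ and $nt_n/\log^2n\to\infty$. This is a factor $\log^2n$ from the optimal threshold found in [12] for the sign. The same conclusion holds on every group of polynomial growth satisfying the hypothesis.

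For noise sensitivity of events, in the original sense of [3], we obtain a complete answer.

**Theorem 3.** *The following are equivalent.*

1. *For every $t>0$ and every sequence of sets $\mathcal A_n\subset G$,*
$$\mathbb P(X_n(0)\in\mathcal A_n,\ X_n(t)\in\mathcal A_n)-\mathbb P(X_n\in\mathcal A_n)^2\to0.$$
2. *The walk is Liouville and $G_0$ has no homomorphism onto $\mathbb Z$.*

The proof of Theorem 1 uses a very sparse sequence of values of $n$, and we do not know whether the upper limit can be replaced by a lower limit. We also do not know whether every Liouville walk is *partially* entropy noise sensitive in the sense of [2].

## 2 Background and notation

### 2.1 Existing literature

Noise sensitivity was introduced by Benjamini, Kalai and Schramm [3]. Its study for random walks on groups began with [2]; see also Kalai's account [10, Section 3.3.4]. In [2], entropy noise sensitivity is proved for abelian groups and for a walk on the lamplighter group over $\mathbb Z$.

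Later work has concentrated on total variation. Tanaka [13] proved noise sensitivity in that sense on affine Weyl groups. Brieussel and Tanaka [4] showed that an aperiodic walk with finite second moment on a virtually abelian group has this property exactly when there is no homomorphism onto $\mathbb Z$. Results in the opposite direction for hyperbolic groups, which are not Liouville, appear in [1, 14].

We borrow several ideas. The group in Theorem 1 is a diagonal product of lamplighter-like groups, one for each scale, in the manner of Brieussel and Zheng [5]. Storing many numbers in shared counters, and recovering one of them by adding up the counters it touched, is familiar from streaming algorithms [6]. Theorem 2 uses the classical description of the abelianisation in terms of the augmentation ideal. Theorem 3 uses the Efron–Stein decomposition [8] and the tensorisation of maximal correlation [15].

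### 2.2 Layout of article

Section 3 explains the main ideas. Theorems 2 and 3 are proved in Sections 4 and 5. Section 6 defines the groups needed for Theorem 1 and reduces that theorem to two propositions and a lemma. These are proved in Sections 8 and 9, using second moment estimates from Section 7. Sections 6 to 9 do not rely on Sections 4 and 5.

### 2.3 Notation and preparatory results

The constants $c,C$ may change from line to line. In Sections 4 and 5 they may depend on the walk. Elsewhere they are absolute. We use standard estimates for simple random walk on $\mathbb Z$, for which see [11].

Word length modulo $\ell$ defines a homomorphism $G\to\mathbb Z/\ell$ with kernel $G_0$, so $G_0$ is finitely generated. Moreover $G_0$ is the normal closure of $SS^{-1}$. Indeed, it contains this closure, and the quotient by the closure is cyclic, of order dividing the length of every word equal to $\mathrm{id}$.

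Let $p=1-e^{-t}$. Put $\nu_k=\mu$ if step $k$ has been resampled by time $t$, and $\nu_k=\delta_{\xi_k}$ otherwise. Given $\nu=(\nu_k)$, the step sequences at times $0$ and $t$ are independent, each with law $\bigotimes_k\nu_k$. We write convolution as a product and identify $g$ with $\delta_g$.

**Lemma 4.** *If $\Theta$ is a random element of $\mathbb Z^N$ and $\beta>0$, then*
$$H(\Theta)\le\beta\,\mathbb E\|\Theta\|_1+N\log\coth(\beta/2).$$
*The logarithm is at most $4e^{-\beta}$ for $\beta\ge1$, and at most $\log(3/\beta)$ for $\beta\le1$.*

*Proof.* The relative entropy of $\Theta$ with respect to the law proportional to $e^{-\beta\|x\|_1}$ is non-negative. ∎

For integers and integer vectors, $\|x\|$ denotes the sup-distance to $0$ modulo an integer $M$.

**Lemma 5.** *Let $\lambda\ge1$ and $M\ge200\lambda$. Let $V=\sum_k\pm a_k$, where the signs are independent and fair, the $a_k$ are integers with $|a_k|\le\lambda$, and $\sum a_k^2\ge\sigma^2$. Then*
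$$\mathbb P(\|V\|\le4\lambda)\le C(\lambda/M+\lambda/\sigma).$$

*Proof.* Let $q=\lfloor M/(100\lambda)\rfloor$. The variable $|q^{-1}\sum_{r=0}^{q-1}e^{2\pi irV/M}|^2$ is at least $1/2$ when $\|V\|\le4\lambda$. Its mean is at most
$$\frac1q\sum_{|r|<q}\prod_k\cos\frac{2\pi ra_k}{M}\le\frac1q\sum_{r\in\mathbb Z}e^{-2\pi^2r^2\sigma^2/M^2}\le\frac Cq\Big(1+\frac M\sigma\Big).\qquad∎$$

**Lemma 6.** *Let $w$ be simple random walk on $\mathbb Z$, and let $A\ge1$ and $a,a'$ be integers with $a'-a\ge8A$. The expected number of crossings of $[a,a']$ by $(rA+w_k)_{k\le n}$, summed over $r\in\mathbb Z$, is at most $Cn/(A(a'-a))$.*

*Proof.* Let $L=\lfloor(a'-a)/2\rfloor$. By optional stopping, the walk induced by $w$ on $L\mathbb Z$ makes at most $n/L^2$ moves on average. Every crossing contains such a move within the corresponding translate of $[a,a']$. Each move serves at most $(a'-a)/A+1$ values of $r$. ∎

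## 3 Sketch proofs

The position $X_n$ carries about $H_n/n$ units of information about its first step, and the same amount about its last. If there is no homomorphism onto $\mathbb Z$, then changing a step in the middle can be expressed through simultaneous changes to the products on its left and on its right. The information about a middle step is then at most of order $(H_n/n)^2$. Summing over the steps gives Theorem 2.

For Theorem 1 we therefore use integer-valued homomorphisms, and think of each step as supplying an input $\pm1$. Cut time into $m$ blocks of length about $A^2$, with $A$ large. The signs of the block sums are noise stable. We want a group that remembers many of these signs at a total entropy cost of $O(m)$. Storing the sums exactly costs about $m\log A$. We cannot simply round them, because group operations are invertible.

Instead we deal each stream of inputs in rotation among $R$ counters, so that each receives a fraction $1/R$ up to a bounded error. Suppose that each counter is also shared between $R$ unrelated sums. The number of counters is then unchanged, but their typical size has dropped by a factor $\sqrt R$. A given sum can still be estimated by adding up the $R$ counters it touched. After about $\log A$ such layers the counters have bounded size. We tune the layers so that their errors form a geometric series.

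To find the right counters one must know how the rotating parts were aligned whenever the sharing pattern changed. We make this information cheap by letting one rotating part serve a huge number of counters.

The pattern must change rarely, and at a different rate in each layer, although the step distribution is fixed. To arrange this we place a copy of the device at each point of $\mathbb Z$, move all the copies by a simple random walk, and trigger the changes at distant sites.

## 4 Proof of Theorem 2: an upper bound on the mutual information

Write $\mathsf h(\alpha,\beta)=\|\sqrt\alpha-\sqrt\beta\|_2$ for the Hellinger distance. For probability measures $(\gamma_s)_{s\in S}$ with mixture $\bar\gamma=\sum_s\mu(s)\gamma_s$, we have
$$H(\bar\gamma)-\sum_s\mu(s)H(\gamma_s)\asymp\sum_{s,s'}\mathsf h(\gamma_s,\gamma_{s'})^2.\tag{1}$$
Indeed, the left side is the average relative entropy of $\gamma_s$ with respect to $\bar\gamma$. Relative entropy lies between $\mathsf h^2$ and the $\chi^2$-divergence, and these are comparable because $\gamma_s\le\bar\gamma/\mu(s)$. Convexity and the triangle inequality then give (1).

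**Part 1: A product inequality.**

**Proposition 7.** *Suppose that $G_0$ has no homomorphism onto $\mathbb Z$, and let $g\in G_0$. There are a finite set $T\subset G_0$ and a constant $C_g$ such that, for all probability measures $\alpha,\beta$ on $G$,*
$$\mathsf h(\alpha g\beta,\alpha\beta)^2\le C_g\sum_{a\in T}\mathsf h(\alpha a,\alpha)^2\sum_{b\in T}\mathsf h(b\beta,\beta)^2.$$

*Proof.* In the real group algebra of $G_0$,
$$ab-1=(a-1)+(b-1)+(a-1)(b-1).$$
Modulo the span of the products $(a-1)(b-1)$, the map $a\mapsto a-1$ is thus a homomorphism into a real vector space. By hypothesis it vanishes. Hence
$$g-1=\sum_ic_i(a_i-1)(b_i-1)\tag{2}$$
for finitely many $a_i,b_i\in G_0$ and $c_i\in\mathbb R$. Let $T$ be a finite symmetric set containing $g$ and all $a_i$, $b_i$ and $a_ib_i$.

Fix $x\in G$, and take norms in $\ell^2(\{(y,z):yz=x\})$. Put
$$u_a=\sqrt{\alpha(ya^{-1})},\qquad v_b=\sqrt{\beta(b^{-1}z)},\qquad F(a)=(\alpha a\beta)(x).$$
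Then $\|u_av_b\|_2^2=F(ab)$. Write $u=u_{\mathrm{id}}$, $v=v_{\mathrm{id}}$ and
$$\Delta=\sum_{a,b\in T}\|(u_a-u)(v_b-v)\|_2^2.$$
For $a\in T$, the pointwise inequality $u_av\le uv+u_av_{a^{-1}}+|(u_a-u)(v_{a^{-1}}-v)|$ gives
$$\sqrt{F(a)}\le2\sqrt{F(\mathrm{id})}+\sqrt\Delta.\tag{3}$$
By (2), Cauchy–Schwarz and (3),
$$|F(g)-F(\mathrm{id})|\le\sum_i|c_i|\sqrt\Delta\,\|(u_{a_i}+u)(v_{b_i}+v)\|_2\le C_g\sqrt\Delta\big(\sqrt{F(\mathrm{id})}+\sqrt\Delta\big).$$
It follows that $|\sqrt{F(g)}-\sqrt{F(\mathrm{id})}|\le C_g\sqrt\Delta$. To see this, divide by $\sqrt{F(\mathrm{id})}$ if $F(\mathrm{id})>\Delta$, and use (3) otherwise. Now square and sum over $x$. ∎

**Part 2: Information about an end step.**

Let $\alpha_k=\nu_1\cdots\nu_k$ and $\kappa_k=\mathbb E[H(\alpha_k\mu)-H(\alpha_k)]$. Translation preserves entropy, so
$$p\kappa_k=\mathbb EH(\alpha_{k+1})-\mathbb EH(\alpha_k).$$
Adding the new factor on the left instead shows that $\kappa_k=\mathbb E[H(\mu\alpha_k)-H(\alpha_k)]$ too. By data processing $\kappa_k$ is non-increasing, and by concavity of entropy
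$$p\sum_{k<n}\kappa_k\le H_n.\tag{4}$$

We claim that for $g\in G_0$, uniformly in $k$ and $p\le1/2$,
$$\mathbb E\,\mathsf h(\alpha_kg,\alpha_k)^2+\mathbb E\,\mathsf h(g\alpha_k,\alpha_k)^2\le C_g\kappa_k.\tag{5}$$
The elements $g$ for which the first term has such a bound form a subgroup, by the triangle inequality and translation invariance of $\mathsf h$. Any $x\in G$ is the product of a word over $S$, say of length $j$. With probability at least $c_x>0$, independently of $\alpha_k$, we have $\nu_{k+1}\cdots\nu_{k+j}=x$. So (1) gives
$$\kappa_k\ge\kappa_{k+j}\ge c_x'\,\mathbb E\,\mathsf h(\alpha_kxs,\alpha_kxs')^2\qquad(s,s'\in S).$$
The subgroup therefore contains all conjugates of $SS^{-1}$, and hence contains $G_0$. The second term is treated symmetrically.

**Part 3: Summing over the steps.**

By data processing, $I_n(t)\le\Psi(p):=H_n-\mathbb EH(\alpha_n)$. We have $\Psi(1)=0$, and differentiating one coordinate at a time gives
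$$-\Psi'(p)=\sum_{k=1}^nI\big(\xi_k;X_n\,\big|\,(\nu_j)_{j\ne k}\big).\tag{6}$$
The $k$th term is the mean of the left side of (1) for $\gamma_s=\alpha_{k-1}s\beta$, where $\beta=\nu_{k+1}\cdots\nu_n$.

Apply Proposition 7 with $g=ss'^{-1}$ and with $s'\beta$ in place of $\beta$. Since $G_0$ is normal and $\alpha_{k-1}$ is independent of $\beta$, (5) bounds the $k$th term by $C\kappa_{k-1}\kappa_{n-k}$. Using (4) twice, for $p\le1/2$,
$$-\Psi'(p)\le C\kappa_{\lfloor n/2\rfloor}\sum_{k<n}\kappa_k\le\frac{CH_n^2}{p^2n}.$$

Each term of (6) equals $I(\xi_k;(X_n,(\nu_j)_{j\ne k}))$, so it is non-increasing in $p$. The bound therefore extends to $p\le1$ with a larger constant. Integrating gives $\Psi(p)\le CH_n^2/(pn)$, and $p\ge t/2$ for $t\le1$.

Thus Liouville walks satisfying the hypothesis are entropy noise sensitive. The converse is [2, Theorem 1.2]. ∎

## 5 Proof of Theorem 3: noise sensitivity of all events

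We use the Efron–Stein decomposition $f(X_n)=\sum_{T\subset\{1,\ldots,n\}}f_T$, for which
$$\operatorname{Cov}(f(X_n(0)),f(X_n(t)))=\sum_{T\ne\emptyset}e^{-t|T|}\|f_T\|_2^2.\tag{7}$$
Recall also that $I(\xi_1;X_n)=H_n-H_{n-1}$ decreases to $\lim H_n/n$.

Suppose first that the walk is not Liouville. By (1), the laws of $X_n$ given the various values of $\xi_1$ do not all merge in total variation. So there are indicators $f$ with $\|f_{\{1\}}\|_2\ge c$, and statement 1 fails.

Suppose next that $\chi:G_0\to\mathbb Z$ is onto. Then $\chi(X_{\ell n})$ is a sum of $n$ independent, identically distributed, bounded, non-constant variables. By (7), each has correlation at least $e^{-\ell t}$ with its value at time $t$. By the central limit theorem, statement 1 fails for the event that the sum exceeds its mean.

Now assume statement 2. Let $r_n$ be the supremum of (7) over all $f$ with $\operatorname{Var}f(X_n)\le1$. We show that $r_n\to0$. The $o(1)$ terms below are uniform over such $f$.

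**Part 1: Small sets with at least two elements.**

Fix $m$. We have $I((\xi_1,\ldots,\xi_m);X_N)=H_N-H_{N-m}\to0$. The conditional laws of $X_N$ have bounded density with respect to its law, so their $\chi^2$-divergences also tend to $0$. Thus, uniformly in $g$,
$$\operatorname{Var}\mathbb E[g(X_N)\mid\xi_1,\ldots,\xi_m]\le o(1)\operatorname{Var}g(X_N).\tag{8}$$
The same holds for the last $m$ steps.

The sum $\sum_{\min T=k}f_T$ is a function of $\xi_k$ and the product $\xi_{k+1}\cdots\xi_n$. For $k\le n/2$, apply (8) to it with $\xi_k$ fixed, and sum over $k$. Treat sets with $\min T>n/2$ in the same way using $\max T$. This gives
$$\sum_{|T|\ge2,\ \operatorname{diam}T\le m}\|f_T\|_2^2=o(1).\tag{9}$$

**Part 2: Singletons.**

We may assume that $\mathrm{id}\in S$. Indeed, take $L$ with $\mu^L(\mathrm{id})>0$. Then $\mu^L$ is Liouville and its support generates $G_0$ as a semigroup. Grouping steps in blocks of $L$ can only increase (7), so the result for $\mu^L$ gives $r_{Ln}\to0$. Conditioning on the first $j<L$ steps and using (8) gives $r_{Ln+j}\le r_{Ln}+o(1)$.

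Put $\psi_k(s)=f_{\{k\}}(s)-f_{\{k\}}(\mathrm{id})$. The conditional mean of $f(X_n)$ given $m$ consecutive steps depends only on their product. Hence, by (9), whenever $s_1\cdots s_m=s_1'\cdots s_m'$,
$$\sum_{k=0}^{n-m}\Big(\sum_{j=1}^m\big(\psi_{k+j}(s_j)-\psi_{k+j}(s_j')\big)\Big)^2=o(1).$$
The relation $s\cdot\mathrm{id}=\mathrm{id}\cdot s$ gives $\sum_k(\psi_{k+1}(s)-\psi_k(s))^2=o(1)$. Consequently each relation $s_1\cdots s_m=\mathrm{id}$ gives
$$\sum_{k=1}^n\Big(\sum_j\psi_k(s_j)\Big)^2=o(1).$$
The vectors of letter counts of these relations span $\mathbb R^S$, because a vector orthogonal to all of them defines a homomorphism $G\to\mathbb R$. Choosing a basis among them gives $\sum_k\|f_{\{k\}}\|_2^2=o(1)$.

**Part 3: Squaring the correlation.**

Cut $\{1,\ldots,n\}$ into intervals with lengths in $[m,2m)$. On functions of the products over these intervals, the noise operator is a tensor product. Each factor is positive semidefinite, fixes constants, and has norm at most $\sup_{j\ge m}r_j$ on functions of mean zero.

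By Parts 1 and 2, the components of $f$ involving just one interval have total squared norm $o(1)$. Therefore
$$r_n\le o(1)+\Big(\sup_{j\ge m}r_j\Big)^2.$$
So $r=\limsup r_n$ satisfies $r\le r^2$. Since $r\le e^{-t}<1$, we conclude that $r=0$. ∎

## 6 Outline of the proof of Theorem 1: a Liouville walk that is not entropy noise sensitive

### 6.1 The steps and the groups

We will fix constants $\eta\in(0,1/4)$, then $\delta\in(0,\eta)$ a power of $2$, then $d\in\mathbb N$.

Let $\mathbb A=\mathbb Z^d\times\mathbb Z^3\times\mathbb Z/2$. Our groups are built from quotients of the free product $\mathbb A*\langle\sigma\rangle$. One such quotient is the lamplighter group $W=\mathbb A\wr\mathbb Z$.

A step is a word $\alpha\sigma^{\pm1}\alpha'$. The sign is fair, $\alpha$ and $\alpha'$ are uniform on $\{\pm1\}^{d+3}\times\mathbb Z/2$, and all three are independent. These words form a symmetric set and have distinct images in $W$. Merging adjacent factors, we write
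$$X_n=(b_0,v_0,a_0)\,\sigma^{w_1-w_0}\,(b_1,v_1,a_1)\cdots\sigma^{w_n-w_{n-1}}\,(b_n,v_n,a_n).$$
Here $w$ is simple random walk from $0$, the $a_k$ are fair bits, and each coordinate of $b_k$ and $v_k$ is a sum of one or two fair signs. All these variables are independent. From now on, "time" means the index $k$.

**Parameters.** Let $A$ be a power of $2$, large in terms of $\eta,\delta,d$. Put $\lambda=\delta A^2$ and $R=32$, and define $K$ by
$$R^K\le\delta A^3\lambda^3<R^{K+1}.\tag{10}$$
Choose powers $f_K,f_{K-1},\ldots,f_1$ of $8$, and then a power $M$ of $2$, each sufficiently large in terms of everything chosen before it. We write $o(1)$ for a quantity that can be made arbitrarily small in this way. In particular, $o(1)$ absorbs factors depending only on $\eta,\delta,d,A$. Set
$$\phi_j=f_1\cdots f_j,\qquad N_j=M^3R^j\phi_j,\qquad\delta_j=16^{\,j-K-1}\delta,$$
$$D_j=\delta_jA^2N_{j-1}\quad(1\le j\le K+1),\qquad D_j'=f_j^{2/3}D_j\quad(1\le j\le K),$$
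$$n=D_{K+1}^2,\qquad m=\lfloor n/(3A^2)\rfloor.$$
Then $D_{j+1}=16Rf_jD_j$ and $\sqrt n\,N_K\le Cm/\delta$. For fixed $A$, we can make $n$ as large as we like by increasing $M$.

**An odometer with gates.** Let $\mathbb V_j$ be a vector space of cardinality $f_j$ over $\mathbb F_2$, with a fixed basis. Put $\Omega_K=\mathbb Z$ and $\tau_K(h)=h+1$. Recursively, let $\Omega_{j-1}=(\mathbb Z/R)\times\mathbb V_j\times\Omega_j$ and
$$\tau_{j-1}(z,s,\omega)=\begin{cases}(z+1,s,\tau_j\omega)&\text{if }z=R-1\text{ and }s=0,\\(z+1,s,\omega)&\text{otherwise.}\end{cases}$$
A point of $\Omega_0$ is a sequence $(z_1,s_1,\ldots,z_K,s_K,h)$. The bijection $\tau_0$ adds one in base $R$, except that a carry out of $z_j$ is passed on only if $s_j=0$.

**The group $\Gamma$.** Consider points
$$(x,i,u,\omega)\in\mathbb Z\times\{1,\ldots,d\}\times(\mathbb Z/M)^3\times\Omega_0.$$
We act on the right. The letter $\sigma$ adds $1$ to $x$. An element $(b,v,a)\in\mathbb A$ fixes $x$ and $i$, and acts according to the site $x$ as follows.

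- *Clock sites.* If $|x|\le3A$, it adds $\epsilon(x)v$ to $u$, where $\epsilon(x)=(3A-|x|)_+$.
- *Input sites.* If $6A\le x\le10A$, it applies $\tau_0^{b^i}$ to $\omega$, provided that $\|u\|\le2\lambda$. Here $b^i$ is the $i$th coordinate of $b$.
- *Common zone of level $j$.* This consists of sites $D_j+A,D_j+2A,\ldots$, one for each basis vector $\mathbf e$ of $\mathbb V_j$. At that site it adds $a\mathbf e$ to $s_j$.
- *Separating zone of level $j$.* This consists of sites $D_j'+A,D_j'+2A,\ldots$, one for each basis vector $\mathbf e$ and each possible value of $(u,z_1,\ldots,z_j)$. At that site it adds $a\mathbf e$ to $s_j$, provided that $(u,z_1,\ldots,z_j)$ has the given value.

There are zones for $1\le j\le K$, and in all other cases the action is trivial. Let $\Gamma$ be the resulting permutation group, and let $\bar X_n$ be the image of $X_n$ in $\Gamma$.

Each zone lies in an interval $(D,D+\Lambda]$. Its width $\Lambda$ is $A\log_2f_j$ for a common zone and $AM^3R^j\log_2f_j$ for a separating zone. We have
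$$\sum_{\text{zones}}\frac{\sqrt n\,\Lambda}{D^2}=o(1).\tag{11}$$
For common zones this holds because $\sqrt n/D_j$ and $\Lambda$ do not depend on $M$. For a separating zone, the term is at most $f_j^{-1/3}\log f_j$ times a quantity depending only on parameters chosen before $f_j$. Since $D\le\sqrt n$, (11) also gives $\Lambda=o(D)$. So the zones are disjoint, and lie in the order $D_1<D_1'<D_2<\cdots$.

### 6.2 The entropy of $\bar X_n$ and what can be read from it

**Proposition 8.** *We have $H(\bar X_n)\le Cdm/\delta$.*

A *block* is a time interval $[k_0,k_0+3A^2]$ with $k_0\in\{0,3A^2,\ldots,3(m-1)A^2\}$. Its *core* is $[k_0+A^2,k_0+2A^2]$.

Let $\varphi$ be the continuous function that equals $0$ on $[0,1-\eta]\cup[2+\eta,3]$, equals $8$ on $[1,2]$, and is linear on the two remaining intervals. The block is *good* if
$$|w_{k_0+k}-w_{k_0}-A\varphi(k/A^2)|\le A\qquad\text{for }0\le k\le3A^2.$$
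By Donsker's theorem, this has probability at least some $p_\eta>0$. For a block and an index $i$, let $B=\sum_{k\in\text{core}}b_k^i$.

**Proposition 9.** *There is a function $\Sigma$ of the steps, with $H(\Sigma)\le Cm/\delta^2$, having the following property. For each block and each $i$, there is a function $Z$ of $(\bar X_n,\Sigma)$ such that, when the block is good,*
$$Z=B/A+Z'+Z''.$$
*Here $Z'=\sum_k\gamma_kb_k^i$, where the $\gamma_k$ are functions of $(w,v)$ with $\sum\gamma_k^2\le C\eta$, and*
$$\mathbb P\big(\text{the block is good},\ |Z''|>\delta^{1/3}\big)\le C\delta^{1/3}.$$

It is essential that the bound on $H(\Sigma)$ does not involve $d$. We also need to control $\Gamma$ at other times.

**Lemma 10.** *If $n'\le A$, then $\bar X_{n'}$ is a function of the image of $X_{n'}$ in $W$. For fixed $\Gamma$, the images of $X_{n'}$ in $\Gamma$ and in $W$ have entropy $O(\sqrt{n'}\log n')$ as $n'\to\infty$.*

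### 6.3 Completing the proof of Theorem 1

We first choose $\eta,\delta,d$ so that, for all large $A$ and all $t\le1$,
$$I(\bar X_n(0);\bar X_n(t))\ge m.\tag{12}$$

Let $\mathcal B$ be the set of blocks that are good both before and after resampling. The two step sequences are conditionally independent and identically distributed given $\nu$. So each block lies in $\mathcal B$ with probability at least $p_\eta^2$.

For a block and an index $i$, let $U=\mathbf 1_{\{B>0\}}$, and let $U'$ be its resampled version. Condition on both versions of $w$ and on the set of resampled steps. This does not change the marginal laws of $U$ and $U'$. Their conditional covariance is non-negative. By the central limit theorem, it is at least an absolute $c>0$ if at least a third of the signs in $B$ were retained. As $e^{-1}>1/3$, this happens with probability tending to $1$ as $A\to\infty$. By Pinsker's inequality there is thus an absolute $\iota>0$ such that
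$$I(U;U'\mid\text{the block lies in }\mathcal B)\ge\iota.$$

The sequence $b$ is independent of $(w,v,\mathcal B)$. Hence Proposition 9, Chebyshev's inequality for $Z'$, and the bound $\mathbb P(|B|\le2\eta^{1/3}A)\le C\eta^{1/3}$ give
$$\mathbb P\big(U\ne\mathbf 1_{\{Z>0\}}\,\big|\,\text{the block lies in }\mathcal B\big)\le C\eta^{1/3}+C\delta^{1/3}/p_\eta^2.$$
Choose $\eta$ and then $\delta$ so that the right side is less than $1/2$ and has binary entropy at most $\iota/4$.

Let $\mathbf U$ and $\mathbf U'$ list the bits $U$ and $U'$ over all $i$ and all blocks in $\mathcal B$. Different blocks use different steps, and the entries of $\mathbf U$ are independent given $\mathcal B$. Therefore
$$I(\mathbf U;\mathbf U'\mid\mathcal B)\ge\iota d\,\mathbb E|\mathcal B|.$$
By Fano's inequality,
$$H(\mathbf U\mid\bar X_n(0),\mathcal B)\le H(\Sigma)+\tfrac14\iota d\,\mathbb E|\mathcal B|,$$
and by symmetry the same bound holds for $\mathbf U'$ and $\bar X_n(t)$. It follows that
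$$I(\bar X_n(0);\bar X_n(t))\ge\tfrac12\iota d\,\mathbb E|\mathcal B|-2H(\Sigma)-H(\mathcal B)\ge\big(\tfrac12\iota dp_\eta^2-C/\delta^2\big)m.$$
Taking $d$ large proves (12). The constants $\eta,\delta,d$ are now fixed.

Choose groups $\Gamma_1,\Gamma_2,\ldots$ of the above form, with parameters $A_q,n_q,m_q$, as follows. Take $A_q>n_{q-1}$. Then take $n_q$ so large that the image of $X_{n_q}$ in $W\times\Gamma_1\times\cdots\times\Gamma_{q-1}$ has entropy at most $m_q$. This is possible by Lemma 10.

Let $G$ be the subgroup of $W\times\prod_q\Gamma_q$ generated by the diagonal images of the steps. Our walk is a simple random walk on $G$. At time $n_q$, its coordinates in $\Gamma_{q+1},\Gamma_{q+2},\ldots$ are functions of its coordinate in $W$, again by Lemma 10. Proposition 8 and (12) therefore give
$$H_{n_q}\le(1+Cd/\delta)\,m_q,\qquad I_{n_q}(t)\ge m_q\quad\text{for all }t\le1.$$
Finally $m_q/n_q\to0$. Since $H_n$ is subadditive, $H_n=o(n)$ and the walk is Liouville. ∎

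## 7 Second moments of the counters

### 7.1 Nodes and their inputs

A *node of level $j$* is a sequence $(y,i,u,z_1,s_1,\ldots,z_j,s_j)$. The group $\Gamma$ acts on such sequences. We follow each node as the word $X_n$ is applied, and always name it by its initial value. For each $(y,i)$ there are $N_j$ nodes of level $j$. At time $k$ they stand at the site $y+w_k$, and their clock coordinate has been shifted by
$$V_y(k)=\sum_{k'\le k}\epsilon(y+w_{k'})v_{k'}.$$

The *input* $\theta_k(\pi)$ of a node $\pi$ of level $j$ is the exponent of $\tau_j$ applied to the remaining coordinates at time $k$. For a time interval $J$, put $\theta_J=\sum_{k\in J}\theta_k$.

A node $(y,i,u)$ of level $0$ is *active* at time $k$ if $y+w_k\in[6A,10A]$ and $\|u+V_y(k)\|\le2\lambda$. Its input is $b_k^i$ when it is active, and $0$ otherwise.

Let $\pi$ have level $j-1$ and let $0\le z<R$. The nodes $(\pi,z,s)$, $s\in\mathbb V_j$, always have the same $j$th digit, and their last coordinates are all translated by the same amount. So at time $k$ exactly one of them has last coordinate $0$. Call it $(\pi,z,\varsigma_k(\pi,z))$. The net number of carries during $J=[k,k']$ is
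$$c_J(\pi,z)=\Big\lfloor\frac{z+\theta_{[0,k']}(\pi)}R\Big\rfloor-\Big\lfloor\frac{z+\theta_{[0,k)}(\pi)}R\Big\rfloor,$$
and $\theta_k(\pi,z,s)=c_{\{k\}}(\pi,z)\mathbf 1_{\{\varsigma_k(\pi,z)=s\}}$. The carries are dealt in rotation, so each $c_J(\pi,z)$ is within $1$ of $\theta_J(\pi)/R$, and
$$\sum_zc_J(\pi,z)=\theta_J(\pi),\qquad\sum_zc_J(\pi,z)^2\le\frac{\theta_J(\pi)^2}R+R.\tag{13}$$
For a node of level $K$, the total input $\theta_{[0,n]}$ is the displacement of the coordinate $h$. It is therefore a function of $\bar X_n$.

### 7.2 Clusters, epochs and eras

The $r$th *cluster* consists of the nodes with $rA\le y<(r+1)A$. Its position is $x_k=rA+w_k$. It is *at home* when $x_k\le10A$, and it receives input only when $5A<x_k\le10A$.

A *trip* is a maximal time interval on which $x_k>10A$, and which has home times on both sides within $[0,n]$. Its *height* is the maximum of $x_k$ on it.

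The cluster is *regular* if no trip has its height in the interval $(D,D+\Lambda]$ of a zone. In that case, a trip of height at most $D$ does not touch the zone, while a higher trip takes every node of the cluster through every site of the zone.

Cut $[0,n]$ just before each trip of height greater than $D_j$, and call the pieces *epochs of level $j$*. Using $D_j'$ instead gives *eras of level $j$*. The only epoch of level $K+1$ is $[0,n]$. Epochs of level $j$ refine eras of level $j$, which refine epochs of level $j+1$. During an epoch $e$ of level $j$, the label $\varsigma_k(\pi,z)$ of level $j$ has the same value $\varsigma_e(\pi,z)$ at all home times.

For the rest of this section we condition on $(w,v)$. Fix a regular cluster, a home time $k_0$, and a set $\mathcal M_0$ of $P$ nodes of level $0$ in the cluster, all with the same index $i$. Define the *marked* nodes by
$$\mathcal M_j=\{(\pi,z,\varsigma_{k_0}(\pi,z)):\pi\in\mathcal M_{j-1},\ 0\le z<R\},$$
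so that $|\mathcal M_j|=PR^j$. Let $E_j$ be the epoch of level $j$ containing $k_0$.

Let $\mathcal F_j$ be generated by $w,v,b$ and those $a_k$ for which no node of the cluster stands at a zone site of level at least $j$ at time $k$. Within the cluster, $\mathcal F_j$ determines $\mathcal M_{j-1}$, the first $j$ digits at all times, and the carries $c_J(\pi,z)$ for $\pi$ of level $j-1$.

**Lemma 11.** *Given $\mathcal F_j$, the following hold for nodes $\pi$ of level $j-1$ in the cluster and for epochs of level $j$.*

1. *If $e\ne e'$, then $\varsigma_e(\pi,z)-\varsigma_{e'}(\pi,z)$ is uniform on $\mathbb V_j$.*
2. *The variables $\varsigma_e(\pi,z)-\varsigma_{E_j}(\pi,z)$ are pairwise independent, as $\pi$ ranges over $\mathcal M_{j-1}$, $z$ over the digits, and $e$ over the epochs outside the level-$j$ era containing $k_0$.*

*Proof.* Zone sites are at least $A$ apart. So within the cluster, each bit $a_k$ acts for at most one value of $y$ and at one site. Between $e$ and $e'$ there is a trip through the whole common zone, and this adds an independent uniform vector. This proves the first claim.

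Take two of the variables in the second claim. If their epochs differ, some trip through the common zone contributes to only one of them, which gives independence.

If their epochs agree, a trip through the separating zone contributes to both. Two distinct pairs $(\pi,z)$ with $\pi$ marked always have different current values of $(x,u,z_1,\ldots,z_j)$. Indeed, either they differ at level $0$, or they differ in the digit following their last common ancestor. They therefore use disjoint sets of bits in the separating zone, which again gives independence. ∎

Let $T(J)$ be twice the number of pairs $(\pi,k)\in\mathcal M_0\times J$ such that $\pi$ is active at time $k$. For an interval $J$ that is a union of epochs of level $j$, let $n_l(J)$ count its epochs of level $l$, and put
$$Q_j(J)=T(J)+P\sum_{l=1}^jR^{2l}\phi_{l-1}\,n_l(J).$$
This is additive in $J$.

**Lemma 12.** *Let $1\le j\le K$, and let $J$ be an interval that is a union of epochs of level $j$.*

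1. *The sum of $\mathbb E[\theta_J(\pi)^2\mid w,v]$ over all level-$j$ descendants $\pi$ of $\mathcal M_0$ is at most $R^{-j}Q_j(J)$.*
2. *If $J$ is disjoint from the level-$j$ era containing $k_0$, and $PR^j\le f_j$, then*
$$\mathbb E\Big[\Big(\sum_{\pi\in\mathcal M_j}\theta_J(\pi)\Big)^2\,\Big|\,w,v\Big]\le\frac{2Q_j(J)}{R^j\phi_j}.$$

*Proof.* At level $0$, the sum of the second moments over any interval $J$ is at most $T(J)$. By the first part of Lemma 11,
$$\mathbb E\Big[\sum_s\theta_J(\pi,z,s)^2\,\Big|\,\mathcal F_j\Big]=\Big(1-\frac1{f_j}\Big)\sum_{e\subset J}c_e(\pi,z)^2+\frac1{f_j}c_J(\pi,z)^2.\tag{14}$$
Sum over $z$ and over the $PR^{j-1}\phi_{j-1}$ descendants $\pi$ of level $j-1$. By (13) and induction, the mean of the result is at most
$$R^{-j}Q_{j-1}(J)+PR^j\phi_{j-1}n_j(J)=R^{-j}Q_j(J).$$
This proves the first claim.

For the second, the input of a marked node is $\sum_{e\subset J}c_e(\pi,z)\chi_{e,\pi,z}$, where $\chi_{e,\pi,z}$ indicates that $\varsigma_e(\pi,z)=\varsigma_{E_j}(\pi,z)$. Given $\mathcal F_j$, these indicators are pairwise independent with mean $1/f_j$. So the conditional second moment for one marked node is $1/f_j$ times the right side of (14).

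Both $J$ and its epochs avoid the lower-level eras containing $k_0$. The same induction therefore shows that the quantities
$$S_1=\sum_{\pi\in\mathcal M_{j-1}}\sum_z\sum_{e\subset J}c_e(\pi,z)^2,\qquad S_2=\sum_{\pi\in\mathcal M_{j-1}}\sum_zc_J(\pi,z)^2$$
each have mean at most
$$\frac{Q_{j-1}(J)}{R^j\phi_{j-1}}+PR^jn_j(J)=\frac{Q_j(J)}{R^j\phi_{j-1}},$$
and that the second moments of the marked nodes of level $j$ sum to at most $Q_j(J)/(R^j\phi_j)$.

Finally, given $\mathcal F_j$, the total input of the marked nodes has variance at most $S_1/f_j$. By Cauchy–Schwarz, its squared mean is at most $PR^jS_2/f_j^2\le S_2/f_j$. ∎

## 8 Proof of Proposition 9: reading the block sums

Associate to the block starting at $k_0$ the unique cluster with $x_{k_0}\in[-A,0)$, and put $k_*=k_0+A^2$.

### 8.1 The side information

The variable $\Sigma$ will determine, for each block:

- its cluster;
- integer vectors $\hat V_y$ with $|\hat V_y-V_y(k_*)|_\infty\le\lambda$, for all $y$ in that cluster;
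- all the labels $\varsigma_{k_0}(\pi,z)$ in that cluster.

**Clusters.** The difference between consecutive cluster indices has bounded first moment. By Lemma 4 the indices have entropy at most $Cm$.

**Clocks.** For $y\in A\mathbb Z$ put $\Delta_{0,y}=V_y$. For $1\le l\le\log_2A$ and $y\in2^{-l}A\mathbb Z$, put $\Delta_{l,y}=V_y-V_{y-2^{-l}A}$. By binary expansion, each $V_y$ is a sum of at most one such term for each $l$, all indexed by points of the same cluster. These terms are martingales. As $\epsilon$ is $1$-Lipschitz and supported on $[-3A,3A]$,
$$\sum_y\mathbb E|\Delta_{l,y}(n)|^2\le CnA^22^{-l}.$$

Let $\lambda_l=2^{-l/4}\lambda/8$. Follow each coordinate of $\Delta_{l,y}$ with a marker that starts at $0$. Whenever the two are at distance at least $\lambda_l$, move the marker by $\lambda_l$ towards the martingale.

For large $A$ the martingale increments are at most $\lambda_l/2$. So the marker stays within $\lambda_l$ of the martingale, and the martingale travels at least $\lambda_l/2$ between moves. By optional stopping, the expected total number of moves of the markers with index $l$ is at most $C2^{-l/2}m/\delta^2$.

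For each block, record the net number of moves of each marker of its cluster up to time $k_*$, counted from the previous record for that cluster (or from the start). For a given $l$ this is a list of $3\cdot2^lm$ integers. By Lemma 4 with $\beta=l+1$, the total entropy is at most
$$Cm\sum_l\big((l+1)2^{-l/2}\delta^{-2}+2^le^{-l}\big)\le Cm/\delta^2.$$
Since $\sum_l\lambda_l<0.8\lambda$, adding the markers and rounding gives $\hat V_y$.

**Labels.** For each block, consider the time from the start of the previous block with the same cluster until $k_0$. If there is no such block, begin at time $0$, before which all labels are $0$. Record the number of zones *reached* in this time, meaning that $x_k>D$ at some point.

Each zone reached accounts for a separate downcrossing of $[0,D]$. By Lemma 6, the expected number of blocks for which a given zone is reached is at most $Cn/(AD)$. By Lemma 4, these records have entropy at most $Cm$.

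If the separating zone of level $j$ was reached, record all the labels of level $j$ in the cluster, at a cost of $dAN_{j-1}R\log f_j$. If only the common zone of level $j$ was reached, those labels have changed by a vector depending only on $y$, which costs $A\log f_j$. Otherwise they have not changed. The expected total cost is at most
$$Cn\sum_{j=1}^K\Big(\frac{dN_{j-1}\log f_j}{D_j'}+\frac{\log f_j}{D_j}\Big)\le Cm\sum_{j=1}^K\frac{\log f_j}{\delta_j}\Big(\frac d{f_j^{2/3}}+\frac1{M^3}\Big)=o(1)\,m.$$
Thus $H(\Sigma)\le Cm/\delta^2$.

### 8.2 The estimator

Fix a block and an index $i$. Let $\mathcal M_0$ consist of the nodes $(y,i,u)$ in its cluster with $\|u+\hat V_y\|\le\lambda$. This set depends only on $(w,v)$, and has size $P=A(2\lambda+1)^3$. By (10), for large $A$,
$$R^K\le\delta PA^2\qquad\text{and}\qquad P\le16^K.\tag{15}$$
The second bound holds because, for fixed $\delta$, $P$ has order $A^7$ and $16^K$ has order $A^{36/5}$.

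Define $\mathcal M_j$ and $E_j$ as in Section 7.2, and put
$$Z_j=\frac1{PA}\sum_{\pi\in\mathcal M_j}\theta_{E_{j+1}}(\pi)\qquad(0\le j\le K).$$
Since $E_{K+1}=[0,n]$, the variable $Z=Z_K$ is a function of $(\bar X_n,\Sigma)$. We will compare $Z_0$ with $B/A$, and each $Z_j$ with $Z_{j-1}$.

### 8.3 Estimates on the underlying walk

Write $\tilde w_k=w_k-w_{k_0}$. Viewed forwards and backwards from $k_0$, this is a pair of simple random walks of length at most $n$. The position of the cluster, and the sites of all its nodes, are within $A$ of $\tilde w_k$.

For each of the $A$ possible values of $x_{k_0}$, these walks make at most $C\sqrt n/D$ passages from home to $D$ on average. Each passage returns home without exceeding $D+\Lambda$ with probability at most $C\Lambda/D$. By (11) and a union bound, the cluster is regular with probability $1-o(1)$.

For $j<K$, no home time in $E_{j+1}$ is separated from $k_0$ by a visit of $\tilde w$ to $2D_{j+1}$. Gambler's ruin estimates therefore give, for $1\le l\le j$,
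$$\mathbb E\,\#\{k\in E_{j+1}:5A<x_k\le10A\}\le CAD_{j+1},\qquad\mathbb E\,n_l(E_{j+1})\le\frac{CD_{j+1}}{D_l}.\tag{16}$$
The first bound also holds for $j=0$. Both hold for $j=K$, where $D_{K+1}=\sqrt n$, by the usual local time bound and Doob's upcrossing inequality. In the same way, the level-$j$ era containing $k_0$ has on average at most $Cf_j^{2/3}$ epochs of level $j$.

Next we claim that, for $0\le j\le K$,
$$\mathbb E\big[\mathbf 1_{\text{good}}\,T(E_{j+1}\setminus\text{block})\big]\le CPA^2\big(\delta_{j+1}PR^j\phi_j+\delta^3\big).\tag{17}$$
If a marked node $(y,i,u)$ is active at time $k$, then $\|V_y(k)-V_y(k_*)\|\le4\lambda$. Let $L_k$ count the times strictly between $k_*$ and $k$ at which $|\tilde w|\le A$. At those times $\epsilon(y+w)\ge A$. Applying Lemma 5 to the three coordinates, the probability of this event given $w$ is at most
$$C(\lambda/M)^3+C\delta^3(A^2/L_k)^{3/2}.$$
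By (16), the first term contributes at most $CPA\lambda^3D_{j+1}/M^3\le C\delta_{j+1}P^2A^2R^j\phi_j$.

For the second term, note that $L_k\ge A^2/2$ for all $k$ outside a good block. Also $\tilde w_k\in[0,11A]$ whenever the cluster receives input. From any point of $[0,11A]$, the walk has probability at least $c$ of spending $A^2$ of its next $2A^2$ steps in $[-A,A]$. So, moving away from the block in either direction, it spends expected time at most $CA^2$ in $[0,11A]$ while $L_k$ increases by $A^2$. The second term thus contributes at most $CP\delta^3A^2\sum_{q\ge1}q^{-3/2}$. This proves (17).

### 8.4 Adding up the errors

All expectations in this subsection are restricted to the event that the block is good and its cluster is regular. On this event the block lies within $E_1$.

Every node of $\mathcal M_0$ is active throughout the core, so the core contributes exactly $B/A$ to $Z_0$. Elsewhere in the block, input occurs only during the two transitions, which last at most $C\eta A^2$ steps. Their contribution is the term $Z'$, whose coefficients are at most $1/A$.

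By Cauchy–Schwarz, (17) and (15), the contribution to $Z_0$ from outside the block has second moment at most
$$C(\delta_1P+\delta^3)\le C\delta.$$

Now let $j\ge1$, and split $E_{j+1}$ into three parts.

*The epoch $E_j$.* Here every carry from a marked parent goes to a marked child. By (13), this part contributes exactly $Z_{j-1}$.

*The rest of the level-$j$ era containing $k_0$.* This contributes nothing unless $\varsigma_e(\pi,z)=\varsigma_{E_j}(\pi,z)$ for some marked parent $\pi$, some $z$, and some other epoch $e$ of the era. By Lemma 11, this has probability at most $CPR^jf_j^{-1/3}$. The sum of these probabilities over $j$ is $o(1)$.

*The two intervals outside that era.* By Lemma 12, (16) and (17), their contribution has second moment at most
$$C\Big(\delta_{j+1}+\frac{\delta^3}{PR^j\phi_j}+\frac1{PA^2}\sum_{l=1}^j\frac{R^{2l}\phi_{l-1}}{R^j\phi_j}\cdot\frac{D_{j+1}}{D_l}\Big).$$
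The sum equals $\sum_{l\le j}R^{l+1}16^{j+1-l}$, which is at most $CR^j$ because $R=32$. By (15), and since $\phi_j$ is large, the whole expression is at most $C\delta\,16^{j-K}$.

Put $Z''=Z_K-B/A-Z'$. By Minkowski's inequality, on a good block and outside an event of probability $o(1)$, the variable $Z''$ agrees with one whose $L^2$ norm is at most
$$C\sqrt\delta\Big(1+\sum_{j\le K}4^{j-K}\Big)\le C\sqrt\delta.$$
Chebyshev's inequality completes the proof of Proposition 9. ∎

## 9 Proofs of Proposition 8 and Lemma 10: bounding the entropy

By Section 7.1, the permutation $\bar X_n$ is determined by:

1. the position $w_n$;
2. the clocks $V_y(n)$ modulo $M$, together with $\theta_{[0,n]}(\pi)$ modulo $R$ and the labels $\varsigma_n(\pi,z)$, for all nodes $\pi$ of level less than $K$;
3. the integers $\theta_{[0,n]}(\pi)$ for all nodes $\pi$ of level $K$.

*Proof of Proposition 8.* First reveal $w_n$, the minimum and maximum of $w$, and the set of irregular clusters. This costs at most $C\sqrt n\le Cm$.

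All sites with a non-trivial action lie in $[-\sqrt n,\sqrt n]$. So the data in items 2 and 3 vanish for $y$ outside a known interval, of expected length at most $C\sqrt n$. For each $y$ in that interval, item 2 costs at most
$$3\log M+d\sum_{j=1}^KN_{j-1}(\log R+R\log f_j)\le N_K.$$
Its total cost is therefore at most $C\sqrt n\,N_K\le Cm/\delta$.

For item 3, fix $i$. Consider first the regular clusters that visit $(5A,10A]$. Apply the first part of Lemma 12 to each, with $J=[0,n]$ and with $\mathcal M_0$ the set of all its $AM^3$ nodes of level $0$ and index $i$.

At each time, at most $CA\lambda^3$ nodes of index $i$ are active in total. By Lemma 6, these clusters have on average at most $Cn/(AD_l)$ epochs of level $l$ in total. Summing over their nodes of level $K$ and using (10),
$$\mathbb E\sum_\pi\theta_{[0,n]}(\pi)^2\le\frac{CnA\lambda^3}{R^K}+Cn\sum_{l=1}^K\frac{R^{l+1-K}N_{l-1}}{D_l}\le\frac{Cm}\delta\Big(1+\sum_{l\le K}2^{l-K}\Big).$$
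Integers satisfy $|\theta|\le\theta^2$, and the expected number of these nodes is at most $C\sqrt n\,N_K$. So Lemma 4 with $\beta=1$, applied conditionally on the revealed data, bounds their entropy by $Cm/\delta$.

By Lemma 6, gambler's ruin and (11), the expected number of irregular clusters is at most
$$\sum_{\text{zones}}\frac{Cn\Lambda}{AD^2}=o(1)\sqrt n.$$
On average they therefore contain $o(1)\,m$ nodes of level $K$. Each unit of input at level $0$ reaches exactly one node of level $K$, so $\sum_\pi|\theta_{[0,n]}(\pi)|\le CnA\lambda^3\le CA^9m$. Lemma 4 with $\beta=A^{-9}$ bounds the entropy of these nodes by $Cm+o(1)\,m$.

Summing over the $d$ values of $i$ finishes the proof. ∎

*Proof of Lemma 10.* In $n'\le A$ steps, a point meets at most one of the three kinds of site: clock sites, input sites and zone sites. Operations of the same kind commute. For zone sites this holds because they only translate $(s_1,\ldots,s_K)$ by a function of the other coordinates. Hence $\bar X_{n'}$ is determined by $w_{n'}$ and the sums
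$$\sum_{k:\,w_k=x}(b_k,v_k,a_k),\qquad x\in\mathbb Z.$$
These are exactly the image of $X_{n'}$ in $W$.

For general $n'$, reveal $w_{n'}$ and the range of $w$. The list at the start of this section then consists of $O(\sqrt{n'})$ integers on average, each of size $O(n')$, with constants depending on $\Gamma$. The same is true of the lamps in $W$. This gives the entropy bound, and completes the proof of Theorem 1. ∎
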